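\documentclass[fontsize=10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{choice}{Choice}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qi}{q_{\mathrm{in}}}
\newcommand{\qo}{q_{\mathrm{out}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Finite-time blow-up for miscible displacement in porous media with smooth injection data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
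We show that Peaceman's model of miscible displacement without diffusion is not globally regular. In every dimension $d\ge2$ and for every non-constant viscosity law, there are smooth initial and injection data for which the concentration loses all H\"older regularity in finite time. More generally, such a singularity can be placed in any smooth flow, at any interior point where Darcy's law is sensitive to the concentration. This takes only a uniformly small change of the initial concentration and a smooth, $C^k$-small change of the solute source. The proof transplants a cascade of layers for the incompressible porous media equation, with the pressure gradient at the blow-up point in the role of gravity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Physical model}

Let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary and outer normal $\hat n$. We study the system
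\begin{equation}\label{eq:model}
\begin{aligned}
m\,\partial_tc+u\cdot\nabla c+\qi\,c&=f &&\text{(concentration equation)},\\
u=U(x,c,\nabla p)&\coloneqq-A(x,c)\nabla p+b(x,c) &&\text{(Darcy's law)},\\
\dv u&=\qi-\qo &&\text{(volume balance)},
\end{aligned}
\end{equation}
with $u\cdot\hat n=0$ on $\partial\Omega$. The unknowns are the concentration $c$ of a solvent, the Darcy velocity $u$ and the pressure $p$. The porosity $m(x)>0$, the symmetric positive definite matrix $A(x,c)$ and the vector $b(x,c)$ are smooth on $\overline\Omega\times\R$. The injection and production rates $\qi(t,x)$ and $\qo(t,x)$ are smooth and have the same integral in $x$. The function $f(t,x)$ is the source of solvent.

The main example is Peaceman's model \cite{PR} at infinite P\'eclet number:
\begin{equation}\label{eq:peaceman}
u=-\frac{\kappa(x)}{\mu(c)}\bigl(\nabla p-\rho(c)\mathbf g\bigr),\qquad f=\qi\,\hat c,\qquad \qi,\qo\ge0,\qquad 0\le\hat c\le1 .
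\end{equation}
Here $\kappa$ is the permeability tensor, $\mu>0$ the viscosity, $\rho$ the density, $\mathbf g$ the gravity vector and $\hat c(t,x)$ the concentration of the injected fluid. The sources describe the wells that drive the flow, so they are part of the model.

\subsection{IPM as a formal first-order model of miscible displacement}\label{subsec:IPM}

Take $m=1$, $\kappa=I$, no gravity and no wells. Consider a fast flow with weak contrast, $c=c_*+\lambda\theta$ and $u=\lambda^{-1}e+v$, with $e$ a constant vector. In the frame that moves with velocity $\lambda^{-1}e$, the formal limit $\lambda\to0$ is
\[
\partial_t\theta+v\cdot\nabla\theta=0,\qquad \mu(c_*)v+\nabla P=-\mu'(c_*)\,\theta\,e,\qquad \dv v=0 .
\]
This is the incompressible porous media equation (IPM), with the direction of the flow in place of the vertical. For a general law the corresponding vector is the \emph{effective gravity}
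\begin{equation}\label{eq:g}
g\coloneqq-A^{-1}\partial_cU .
\end{equation}
For \eqref{eq:peaceman} it equals $\mu'(c)\kappa^{-1}u-\rho'(c)\mathbf g$. The terms discarded in the limit are as rough as $\theta$, so a singular solution of IPM does not solve \eqref{eq:model} up to a smooth error.

\subsection{Context}

A displacement of a viscous fluid by a less viscous one breaks into fingers. This instability was analysed by Hill \cite{Hill} and by Saffman and Taylor \cite{ST}; see \cite{Homsy} for a review. For smooth profiles without dispersion the linear growth rates are bounded \cite{HY}. Local existence of classical solutions for elliptic--hyperbolic reservoir systems of this type was studied by Schroll and Tveito \cite{SchT}. With diffusion and dispersion, global weak solutions were obtained by Feng \cite{Feng} and by Chen and Ewing \cite{CE}. Dispersion without molecular diffusion is treated in \cite{AZ,DT}. As far as we know, it has remained open whether smooth solutions of the non-diffusive system exist for all time when the viscosity is not constant.

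For constant viscosity, that is, for IPM, the answer is now known.
\begin{itemize}
\item C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} constructed singularities with a spatially smooth source. Alp\"oge, Buckmaster and Coiculescu \cite{ABC} made the source smooth in space and time. These are the closest earlier results.
\item Zheng \cite{Zheng} and Dai \cite{Dai} removed the source, following the construction \cite{OAI} for the Euler equations.
\end{itemize}
In these works the velocity is a fixed Fourier multiplier applied to the scalar. In \eqref{eq:model} it is obtained from an elliptic equation whose coefficients become singular together with the solution.

The same difficulty separates the Boussinesq system from the non-homogeneous Euler equations. C\'ordoba, La\'in-Sanclemente and Mart\'inez-Zoroa \cite{CLM2} overcame it by transplanting their Boussinesq singularity \cite{CLM1}, with $C^{1,\alpha}$ sources in both the mass and the momentum equations. Their idea is our starting point. We apply it to each layer separately, which lets us keep Darcy's law and the volume balance exact and make the only source $C^\infty$.

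\subsection{Main result}

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $(\bar c,\bar u,\bar p)$ be a smooth solution of \eqref{eq:model} on $[0,T]\times\overline\Omega$ with source $\bar f$. Let $x_*\in\Omega$ be a point at which its effective gravity \eqref{eq:g} does not vanish at time $T$. Let $O\subset\Omega$ be an open set containing the path of the particle of $\bar u/m$ that reaches $x_*$ at time $T$. Then, for every $k\in\mathbb N$ and $\delta>0$, there is a smooth solution $(c,u,p)$ of \eqref{eq:model} on $[0,T)\times\overline\Omega$, with the same rates $\qi,\qo$ and with a source $f$, such that:
\begin{enumerate}
\item There is a singularity at time $T$. For every $\alpha\in(0,1)$,
\[
\lim_{t\to T^-}\|c(t,\cdot)\|_{C^\alpha(\overline\Omega)}=\infty,\qquad \int_0^T\|\nabla u(t,\cdot)\|_{L^\infty}\,dt=\infty .
\]
\item $f\in C^\infty([0,T]\times\overline\Omega)$ and $\|f-\bar f\|_{C^k}\le\delta$. Moreover, $f=\bar f$ outside $([0,T]\times O)\cup\supp\nabla\bar c$.
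\item $c$ and $u$ extend continuously to $t=T$, and $|c-\bar c|+|u-\bar u|\le\delta$.
\item $c$ is smooth on $[0,T]\times\overline\Omega$ except at $(T,x_*)$. The function $c(T,\cdot)$ satisfies no H\"older condition at $x_*$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:peaceman}
Consider \eqref{eq:peaceman} with $d\ge2$, arbitrary smooth $m,\kappa,\rho$, and any smooth viscosity $\mu$ that is not constant on $[0,1]$. For every $T>0$ there are time-independent rates $0\le\qi,\qo\in C_c^\infty(\Omega)$, an injected concentration $\hat c\in C^\infty([0,T]\times\overline\Omega;(0,1))$ and an initial datum in $C^\infty(\overline\Omega;(0,1))$ whose smooth solution blows up at time $T$ as in Theorem \ref{thm:main}.
\end{cor}

\begin{rem}
Smooth solutions are unique (Lemma \ref{lem:unique}), so these data have no smooth solution on $[0,T]$.
\end{rem}

\begin{rem}
The hypotheses cannot be dropped. If $d=1$, or if $A$ and $b$ do not depend on $c$, then $u$ is determined by the rates alone. The concentration then solves a linear equation with smooth coefficients and stays smooth.
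\end{rem}

\begin{rem}
The viscosity contrast can be arbitrarily small. The case $\qi=\qo=0$ is allowed in Theorem \ref{thm:main}, and then $u$ is exactly divergence-free.
\end{rem}

Our construction uses the source near the blow-up point, and we do not settle the following question.

\begin{question}
For non-constant viscosity, can a singularity form in a region that contains no wells?
\end{question}

\subsection{Functional spaces and notation}\label{subsec:notation}

From now on we translate so that the time interval is $[-T,0]$ and $x_*=0$. We set $q=\qi-\qo$ and $Q=\qi/m$. We extend $\bar c$, $q$ and $Q$ smoothly to $[-T-\iota,0]$, keeping $\int_\Omega q=0$. Here $\iota\in(0,1)$ is small enough that the particle path of Theorem \ref{thm:main} stays in $O$. These objects, together with $\Omega,O,m,A,b$, are called \emph{the data}.

For a function of $(t,x)$ we write
\[
|h|_j(t)=\max_{|\beta|\le j}\sup_x|\partial_{t,x}^\beta h(t,x)|,\qquad \|h\|_j=\sup_t|h|_j(t).
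\]
Our matrix conventions are $(\nabla V)_{ij}=\partial_jV_i$ and $(a\otimes a')_{ij}=a_ia'_j$.

A \emph{state} is a smooth function $c$ on $[-\tau,0]\times\overline\Omega$, for some $\tau\le T+\iota$, with $|c-\bar c|\le1$. It determines a pressure $p[c]$ of zero mean through the last two equations of \eqref{eq:model} and the boundary condition. Put $\mathsf V=U/m$ and $B=A/m$, and define
\[
V[c]=\mathsf V(x,c,\nabla p[c]),\qquad R[c]=\partial_tc+V[c]\cdot\nabla c+Qc .
\]
Then $c$ solves \eqref{eq:model} with $f=mR[c]$. Note that $\partial_c\mathsf V=-Bg$. For $\xi\ne0$ let
\begin{equation}\label{eq:sigma}
\PP_\xi g=g-\frac{\xi\cdot Bg}{\xi\cdot B\xi}\,\xi,\qquad \sigma(t,x,\xi)=\nabla c\cdot B\,\PP_\xi g-Q .
\end{equation}
Thus $\PP_\xi$ is the projection that kills $\xi$ and is orthogonal for the inner product defined by $B$.

The \emph{central trajectory} of a state is the solution of $\dot X=V(t,X)$ with $X(0)=0$. We denote by $F(t,r)$ the propagator of the linear equation $\dot z=\nabla V(t,X(t))z$.

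For functions of an extra $2\pi$-periodic variable $s$, we write $\avg h$ for the mean in $s$ and $\{h\}=h-\avg h$. The operator $\partial_s^{-1}$ gives the primitive of zero mean. The operators $\nabla$ and $\dv$ act on $x$ only.

\section{Heuristics and outline of the proof}

\subsection{Translation of the blow-up}

We take two observations from \cite{CLM2}. First, a singularity made of layers with shrinking supports depends only on the form of the equations at the blow-up point. Second, an external vector at that point can stand in for gravity, and it can be used to cancel the coefficient of the singular gradient.

In our setting that vector is $g$. Add to a state a wave of high frequency with wave vector $\xi$ and amplitude $\theta$. To leading order, the wave creates the velocity $-\theta B\PP_\xi g$ and grows at the rate $\sigma$ of \eqref{eq:sigma}. With $B$ and $g$ frozen, these are the formulas of IPM. The coefficient $\PP_\xi g$ vanishes when $\xi$ is parallel to $g$. We therefore prescribe each layer at the blow-up time, almost parallel to the effective gravity left by the earlier layers, and solve for it backwards in time.

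\subsection{Interaction of two layers}

Suppose that the last layer has gradient $G\nu$, where $\nu$ makes a small angle $\varphi$ with $g$. It produces a shear of size $G\varphi$ and an instability of rate comparable to $G$. Going back in time, the shear turns the wave vector of the next layer away from $g$ and through the unstable directions. The passage takes a time $1/(G\varphi)$, during which the amplitude drops by $e^{-1/\varphi}$ or more. If $1/\varphi$ is much larger than the logarithm of the new frequency, a source that is small in $C^k$ can create the new layer.

Cascades of localized plane waves, each amplified by the preceding one and corrected to high order, are due to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}. Keeping the active layer nearly at rest is also a feature of \cite{CMZ,ABC,AB}. The equations for wave vector and amplitude are those of short-wave stability theory \cite{LH,FV}.

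The variable coefficient adds one effect. A wave creates a mean flux, which moves its own phase by many wavelengths. We correct the mean pressure and the phase at each order, as in the large-amplitude geometric optics of Cheverry \cite{Che}. Finally, each layer is mollified, as in Nash's iteration, so that the loss of derivatives does not accumulate.

\begin{choice}\label{choice:scales}
Given a large $L_0$ and integers $K_n\ge2$, to be fixed in Choice \ref{choice:K}, we set
\[
L_{n+1}=L_n^2,\qquad \eps_n=e^{-L_n},\qquad \eta_n=\eps_n^{1/K_n},\qquad G_n=\eta_n/\eps_n,\qquad \varphi_n=L_n^{-4}.
\]
Layer $n\ge1$ will have wavelength $\eps_n$, amplitude $\eta_n$, gradient $G_n$ and angle $\varphi_n$.
\end{choice}

\section{Known estimates for the pressure}

\begin{lem}\label{lem:elliptic}
For each $j\ge0$ there is an integer $E_j$, depending only on $j$ and the data, with the following property. Let $c,\tilde c$ be states with $|c|_{j+2d},|\tilde c|_{j+2d}\le\Lambda$ at some time, where $\Lambda\ge2$. At that time:
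\begin{enumerate}
\item If $\dv(A(x,c)\nabla v-\Xi)=h$ in $\Omega$ and $(A\nabla v-\Xi)\cdot\hat n=0$ on $\partial\Omega$, then
\[
|\nabla v|_j\le\Lambda^{E_j}\bigl(|\Xi|_{j+d}+|h|_{j+d}\bigr).
\]
Also $|\nabla p[c]|_j+|V[c]|_j\le\Lambda^{E_j}$.
\item $|\nabla p[c]-\nabla p[\tilde c]|_j+|V[c]-V[\tilde c]|_j+|R[c]-R[\tilde c]|_j\le\Lambda^{E_j}|c-\tilde c|_{j+2d}$.
\item If $\tilde V=\mathsf V(x,c,\nabla\tilde p)$ is tangent to $\partial\Omega$ and $h=\dv(m\tilde V)-q$, then
\[
|\nabla p[c]-\nabla\tilde p|_j+|V[c]-\tilde V|_j+|(V[c]-\tilde V)\cdot\nabla c|_j\le\Lambda^{E_j}|h|_{j+2d}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
States take values in a fixed interval, so $A(x,c)$ is uniformly elliptic. The energy estimate bounds $\|\nabla v\|_{L^2}$ by a fixed multiple of $\|\Xi\|_{L^2}+\|h\|_{L^2}$. In the usual proof of $H^l$ regularity for the Neumann problem, each further derivative multiplies the constant by a polynomial in the $C^l$ norm of the coefficients. Hence
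\[
\|\nabla v\|_{H^l}\le\Lambda^{C_l}\bigl(\|\Xi\|_{H^l}+\|h\|_{H^l}\bigr),\qquad l\le j+d .
\]
Time derivatives of $v$ solve the same problem, with commutators added to $\Xi$, and are bounded by induction. Sobolev embedding gives point 1; for the pressure take $\Xi=b$ and $h=-q$.

For point 2, apply point 1 to $v=p[c]-p[\tilde c]$, with $h=0$ and $\Xi=U(x,c,\nabla p[\tilde c])-U(x,\tilde c,\nabla p[\tilde c])$. For point 3, apply it to $v=p[c]-\tilde p$, with $\Xi=0$. The remaining terms follow from the product and chain rules, after increasing $E_j$.
\end{proof}

\begin{lem}\label{lem:unique}
Two smooth solutions of \eqref{eq:model} with the same initial concentration and the same $\qi,\qo,f$ have the same $c$ and $u$.
\end{lem}

\begin{proof}
Work on a compact time interval and let $z=c-\tilde c$. Testing $\dv(u-\tilde u)=0$ with $p-\tilde p$ gives $\|\nabla(p-\tilde p)\|_{L^2}\le C\|z\|_{L^2}$, and hence $\|u-\tilde u\|_{L^2}\le C\|z\|_{L^2}$. Since $m\partial_tz+u\cdot\nabla z+\qi z=-(u-\tilde u)\cdot\nabla\tilde c$, we get $\frac{d}{dt}\int mz^2\le C\int mz^2$.
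\end{proof}

\section{Construction of a layer}\label{sec:layer}

\subsection{Conventions}

Fix an integer $K\ge2$ and put
\[
K'=K+2d,\qquad D=(K'+1)E_K+2,\qquad J=K(D+K'+2).
\]
Choose $\varrho_K\in C_c^\infty((0,1)\times B(0,1))$ with integral one and with vanishing moments of orders $1,\dots,D+K'$. Given $L$, put
\[
M=e^{L},\qquad \eps=e^{-L^2},\qquad \eta=\eps^{1/K}.
\]
The number $D$ is chosen so that the following holds.
\begin{equation}\label{eq:negligible}
\text{In points 2 and 3 of Lemma \ref{lem:elliptic}, with $j=K$ and $\Lambda=\eps^{-K'-1}$, an input $\le\eps^D$ gives an output $\le\eps^2$.}
\end{equation}

Fix $\delta_0\in(0,1/2]$ so small that $|g|$, evaluated at $x=0$, is bounded below on the set of values $(c,\nabla p)$ within distance $\delta_0$ of $(\bar c,\nabla\bar p)(0,0)$.

\begin{defn}\label{def:admissible}
A state is \emph{admissible} with parameters $(M,K)$ if $|c-\bar c|+|\nabla p[c]-\nabla p[\bar c]|\le\delta_0$ and
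\[
\|c\|_j\le\Bigl(\|\bar c\|_j+\max_{2\le K''\le K}\|\varrho_{K''}\|_{W^{j,1}}\Bigr)M^{2j+1}\qquad\text{for all }j\ge0 .
\]
\end{defn}

The letter $C$ denotes constants that depend only on the data, on $K$ and on the number of derivatives being estimated. In particular they do not depend on $L$ or on the admissible state. A quantity is \emph{tame} if it is bounded by $M^C$, and a function is tame if each of its derivatives is. By Lemma \ref{lem:elliptic}, the functions $c,\nabla p,V,B,g$ of an admissible state are tame. Also $|V|\le C$.

All statements below assume $L\ge\Upsilon(K)$, where the threshold depends only on $K$ and the data. For each $K$ only finitely many tame quantities are compared with $\eta$. Since $\eta=M^{-L/K}$, we may assume that each of them is at most $\eta^{-1/4}$.

In the rest of this section, $c$ is an admissible state on $[-\tau,0]$ and $\nu$ is a vector with $\nu\cdot B(0,0)\nu=1$. We define
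\begin{equation}\label{eq:Gamma}
\xi(t)=F(0,t)^{T}\nu,\qquad \Gamma(t)=\exp\Bigl(-\int_t^0\sigma\bigl(r,X(r),\xi(r)\bigr)\,dr\Bigr),
\end{equation}
and we assume that, for all $t,r\in[-\tau,0]$,
\begin{equation}\label{eq:H}
\tau\ge M^{-2},\qquad \operatorname{dist}(X(t),\partial\Omega)\ge2/M,\qquad |F(t,r)|\le M,\qquad \Gamma(t)\le M .
\end{equation}

\subsection{Transport near the central trajectory}

Let $Y(t,y)$ be the flow of $V$ with $Y(0,y)=y$. Define $\Phi_0$ by $\Phi_0(t,Y(t,y))=\nu\cdot y$, and let $\xi_0=\nabla\Phi_0$. Then $\xi_0(t,X(t))=\xi(t)$. We abbreviate $\sigma(t,x)=\sigma(t,x,\xi_0(t,x))$.

\begin{lem}\label{lem:flow}
There is $\ell=M^{-C}$ such that, for $|y|\le\ell$,
\[
|Y(t,y)-X(t)|\le1/M,\qquad \int_{-\tau}^0|\sigma(t,Y(t,y))-\sigma(t,X(t))|\,dt\le1 .
\]
Moreover, $Y$ is tame for $|y|\le\ell$. Its inverse, and the functions $\Phi_0$, $1/|\xi_0|$ and $\sigma$, are tame on the tube $\mathcal T=\{(t,Y(t,y)):|y|<\ell\}$.
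\end{lem}

\begin{proof}
The difference $z=Y-X$ solves $\dot z=\nabla V(t,X)z+O(M^C|z|^2)$ with $z(0)=y$. By Duhamel's formula and continuity, $|z|\le2M|y|$ if $\ell$ is a sufficiently negative power of $M$. Along $Y$, the matrix $\nabla V$ then differs from its value along $X$ by at most $M^C\ell$. A second use of Duhamel's formula bounds the propagator along $Y$ by $2M$, between any two times. This bounds $\nabla_yY$ and its inverse.

Each higher $y$-derivative of $Y$ solves a linear equation with the same propagator, forced by a polynomial in lower derivatives. So it is tame by induction, and time derivatives follow from the equation. The inverse function theorem gives the bounds for the inverse map and for $\Phi_0$. Also $|\xi_0|\ge|\nu|/(2M)$, so $\sigma$ is tame. Decreasing $\ell$ by another power of $M$ gives the two displayed inequalities.
\end{proof}

Let $\mathcal T'$ be the part of $\mathcal T$ where $|y|\le\ell/2$. Let $\mathcal W$ be the class of smooth functions $h(t,x,s)$ on $[-\tau,0]\times\overline\Omega\times\R$ that are $2\pi$-periodic in $s$, do not depend on $s$ outside $\mathcal T'$, and satisfy
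\[
|\partial^\beta_{t,x,s}h(t,x,s)|\le M^C\,\Gamma(t)\qquad\text{for every }\beta .
\]
Let $\mathcal W_0$ be the subclass with $\avg h=0$; its elements are supported in $\mathcal T'$. The class $\mathcal W$ is stable under derivatives, means and multiplication by tame functions of $(t,x)$. It is also stable under products, because $\Gamma\le M$. The operator $\partial_s^{-1}$ preserves $\mathcal W_0$.

Fix $\chi\in C_c^\infty(B(0,1/2))$ with $\chi=1$ on $B(0,1/4)$.

\begin{lem}\label{lem:transport}
\begin{enumerate}
\item If $h\in\mathcal W_0$, the solution of $(\partial_t+V\cdot\nabla-\sigma)\theta=h$ with $\theta|_{t=0}=0$ belongs to $\mathcal W_0$. So does the solution with $h=0$ and $\theta|_{t=0}=\chi(x/\ell)\sin s$.
\item If $h$ is tame on $\mathcal T$, so is the solution of $(\partial_t+V\cdot\nabla)\Psi=h$ with $\Psi|_{t=0}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the variables $(t,y,s)$,
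\[
\theta(t)=e^{-\int_t^0\sigma}\,\theta(0)-\int_t^0e^{-\int_t^r\sigma}\,h(r)\,dr .
\]
By Lemma \ref{lem:flow}, $e^{-\int_t^r\sigma}\le e\,\Gamma(t)/\Gamma(r)$. Each $y$-derivative of this exponential adds a tame factor. Thus all $(y,s)$-derivatives of $\theta$ are at most $M^C\Gamma(t)$, and time derivatives follow from the equation. The formula preserves the support in $y$ and the zero mean in $s$. Point 2 follows by integrating along the flow.
\end{proof}

\subsection{The profile equations}

We look for a new concentration and an approximate pressure of the form
\[
\tilde c=c+\theta(t,x,\Phi/\eps),\qquad \tilde p=p+\eps\,\Pi(t,x,\Phi/\eps)+P(t,x),
\]
where $p=p[c]$ and $\avg\theta=\avg\Pi=0$. The corresponding velocity is $\tilde V=V+W|_{s=\Phi/\eps}$, where
\[
W=\mathsf V\bigl(x,\,c+\theta,\,\nabla p+\nabla\Phi\,\partial_s\Pi+\eps\nabla\Pi+\nabla P\bigr)-V .
\]
Put
\[
Z=m^{-1}\partial_s^{-1}\{\dv(mW)\},\qquad H=\partial_t\theta+(V+W)\cdot\nabla\theta+W\cdot\nabla c+Q\theta-Z\,\partial_s\theta ,
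\]
and define four errors:
\begin{equation}\label{eq:errors}
\begin{aligned}
\mathcal E_1&=\{W\}\cdot\nabla\Phi+\eps Z, &\qquad \mathcal E_2&=\partial_t\Phi+(V+\avg W)\cdot\nabla\Phi,\\
\mathcal E_3&=\{H\}, & \mathcal E_4&=\dv(m\avg W).
\end{aligned}
\end{equation}
They satisfy
\begin{equation}\label{eq:phase}
\partial_t\Phi+(V+W)\cdot\nabla\Phi=\mathcal E_1+\mathcal E_2-\eps Z .
\end{equation}
The chain rule and \eqref{eq:phase} give the following identities, with the right-hand sides evaluated at $s=\Phi/\eps$:
\begin{align}
\dv(m\tilde V)-q&=\eps^{-1}m\,\partial_s\mathcal E_1+\mathcal E_4,\label{eq:div}\\
\partial_t\tilde c+\tilde V\cdot\nabla\tilde c+Q\tilde c-R[c]&=\avg H+\mathcal E_3+\eps^{-1}(\mathcal E_1+\mathcal E_2)\,\partial_s\theta .\label{eq:res}
\end{align}
No negative power of $\eps$ appears in \eqref{eq:errors}, so these errors can be removed by an expansion in the amplitude. The term $\avg H$ does not oscillate and will be left in the source.

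\begin{prop}\label{prop:profiles}
There are $\theta_j,\Pi_j\in\mathcal W_0$, functions $P_j(t,x)$ with $\nabla P_j\in\mathcal W$ and $A\nabla P_j\cdot\hat n=0$ on $\partial\Omega$, and tame functions $\Phi_j$ on $\mathcal T$, for $1\le j\le J$, such that
\[
(\theta,\Pi,P)=\sum_{j=1}^J\eta^j(\theta_j,\Pi_j,P_j),\qquad \Phi=\Phi_0+\sum_{j=1}^J\eta^j\Phi_j
\]
have the following properties.
\begin{enumerate}
\item $\theta(0,x,s)=\eta\,\chi(x/\ell)\sin s$ and $\Phi(0,x)=\nu\cdot x$.
\item $\eta^{-J-1}\mathcal E_i$ is tame for $i=1,2,3,4$ (on $\mathcal T$ for $i=2$).
\item $\eta^{-1}H$, $\eta^{-1}Z$ and $\eta^{-2}\bigl(W+\eta\,\theta_1B\,\PP_{\xi_0}g\bigr)$ are tame.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\eps=\varkappa\eta$. Treat $\varkappa\in(0,1]$ as a constant and $\eta$ as a variable, and expand in powers of $\eta$. Since $\mathsf V$ is affine in its last argument, the coefficient of $\eta^j$ in $W$ is
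\[
W_j=-B\bigl(g\,\theta_j+\xi_0\,\partial_s\Pi_j+\nabla P_j\bigr)+W_j^{\circ}.
\]
Here $W_1^\circ=0$, and $W_j^\circ$ involves only unknowns of index less than $j$. Each of its terms has a factor $\theta_i$ or a derivative of some $\Pi_i$. So $W_j^\circ$ belongs to $\mathcal W$ and is supported in $\mathcal T'$.

The coefficients of order zero in \eqref{eq:errors} vanish, because $(\partial_t+V\cdot\nabla)\Phi_0=0$. Suppose that the unknowns of index less than $j$ have been found. We cancel the four coefficients of $\eta^j$ in turn.
\begin{itemize}
\item For $\mathcal E_4$ we need $\dv(A\nabla P_j)=\dv(m\avg{W_j^\circ})$, and we impose $A\nabla P_j\cdot\hat n=0$. This problem is solvable, since $W_j^\circ$ vanishes near $\partial\Omega$. Point 1 of Lemma \ref{lem:elliptic}, applied at each time, gives $\nabla P_j\in\mathcal W$. This determines $\avg{W_j}$.
\item For $\mathcal E_2$ we need $(\partial_t+V\cdot\nabla)\Phi_j=-\sum_{i<j}\avg{W_{j-i}}\cdot\nabla\Phi_i$. We solve it with $\Phi_j|_{t=0}=0$, by point 2 of Lemma \ref{lem:transport}.
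\item For $\mathcal E_1$ we need $\xi_0\cdot B(g\,\theta_j+\xi_0\,\partial_s\Pi_j)=h_j$, where $h_j\in\mathcal W_0$ is already known. This expresses $\Pi_j$ in terms of $\theta_j$, and it gives
\[
\{W_j\}=-\theta_j\,B\,\PP_{\xi_0}g+h_j',\qquad\text{with }h_j'\in\mathcal W_0\text{ known}.
\]
\item In $H$, the products $W\cdot\nabla\theta$ and $Z\,\partial_s\theta$ involve only lower indices. So, for $\mathcal E_3$, we need $(\partial_t+V\cdot\nabla-\sigma)\theta_j=h_j''$, with $h_j''\in\mathcal W_0$ known. We solve it by point 1 of Lemma \ref{lem:transport}, with final value $\chi(x/\ell)\sin s$ for $j=1$ and $0$ for $j\ge2$. Then $\Pi_j\in\mathcal W_0$ as well.
\end{itemize}
For $j=1$ all the known terms vanish. Hence $P_1=\Phi_1=0$ and $W_1=-\theta_1B\PP_{\xi_0}g$.

Point 1 holds by construction. For $0\le\eta\le\eps^{1/K}$, the arguments of $\mathsf V$ in $W$ differ from $(c,\nabla p)$ by at most $M^C\eta\le1/2$. On this interval, all $\eta$-derivatives of $W$, $Z$, $H$ and the $\mathcal E_i$ are therefore tame. Taylor's formula in $\eta$ gives points 2 and 3.
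\end{proof}

\subsection{Bounds for the layer}

Let $w(t,x)=\theta(t,x,\Phi(t,x)/\eps)$, extended by zero outside $\mathcal T'$.

\begin{prop}\label{prop:layer}
The function $w(t,\cdot)$ is supported in $\overline{B(X(t),1/M)}$, and
\begin{gather}
|w|_j(t)\le M^C\eta\,\eps^{-j}\,\Gamma(t)\qquad\text{for every }j,\label{eq:wsize}\\
\|\nabla p[c+w]-\nabla p[c]\|_0+\|R[c+w]-R[c]\|_K\le M^C\eta,\label{eq:wres}\\
\|V[c+w]-\tilde V\|_K\le\eps^2.\label{eq:wvel}
\end{gather}
\end{prop}

\begin{proof}
The support is given by Lemma \ref{lem:flow}. After the substitution $s=\Phi/\eps$, each derivative costs at most $M^C\eps^{-1}$. This proves \eqref{eq:wsize}. In particular $c+w$ is a state, and $\|c+w\|_{K'}\le\eps^{-K'-1}$.

Near $\partial\Omega$ we have $\tilde V=V-B\nabla P$, which is tangent to the boundary. Since $\eta^J=\eps^{D+K'+2}$, identity \eqref{eq:div} and Proposition \ref{prop:profiles} give
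\[
\|\dv(m\tilde V)-q\|_{K'}\le M^C\eta^{J+1}\eps^{-1-K'}\le\eps^D .
\]
By \eqref{eq:negligible}, the three functions
\[
\nabla p[c+w]-\nabla\tilde p,\qquad V[c+w]-\tilde V,\qquad (V[c+w]-\tilde V)\cdot\nabla(c+w)
\]
are at most $\eps^2$ in the norm $\|\cdot\|_K$. This proves \eqref{eq:wvel}. Since $|\nabla\tilde p-\nabla p|\le M^C\eta$, it also gives the pressure bound in \eqref{eq:wres}.

It remains to bound the right-hand side of \eqref{eq:res}. The term $\avg H$ does not depend on $s$, so $\|\avg H\|_K\le M^C\eta$. The other terms are at most $M^C\eta^{J+1}\eps^{-1-K}\le\eps^D$ in the same norm.
\end{proof}

\subsection{The layer seen from the blow-up point}

Let $B^0$ and $g^0$ be the values of $B$ and $g$ for the state $c$ at $(t,x)=(0,0)$. Let $\PP^0$ be the projection defined by $B^0$, and let $G=\eta/\eps$.

\begin{prop}\label{prop:center}
Let $c^+$ be a state with $|c^+-c-w|_{K'}\le\eps^D$ for $-\eps^{1/4}\le t\le0$. Denote its velocity, central trajectory and coefficients by $V^+,X^+,B^+,g^+$. Then, for these times, at the point $(t,X^+(t))$,
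\[
\Bigl|\frac{\nabla c^+}{G}-\nu\Bigr|+\Bigl|\frac{\nabla V^+}{G}+(B^0\PP^0_\nu g^0)\otimes\nu\Bigr|+|B^+-B^0|+|g^+-g^0|\le M^C\bigl(\eta+\eps^{1/4}\bigr).
\]
\end{prop}

\begin{proof}
By \eqref{eq:negligible} and Proposition \ref{prop:layer}, for these times,
\[
|V^+-\tilde V|_1\le2\eps^2,\qquad |c^+-c|+|\nabla p[c^+]-\nabla p[c]|\le M^C\eta .
\]
The velocities are bounded, so $|X^+(t)|\le C\eps^{1/4}$. Hence $(t,X^+(t))$ stays in the part of the tube where $|y|\le\ell/4$. Every tame function of $(t,x)$ differs there from its value at $(0,0)$ by at most $M^C\eps^{1/4}$. This gives the bounds for $B^+$ and $g^+$.

Next we follow the fast phase $s(t)=\Phi(t,X^+(t))/\eps$, which vanishes at $t=0$. By \eqref{eq:phase},
\[
\dot s=\eps^{-1}(\mathcal E_1+\mathcal E_2)-Z+\eps^{-1}(V^+-\tilde V)\cdot\nabla\Phi=O(M^C).
\]
So $|s(t)|\le M^C\eps^{1/4}$. Point 3 of Proposition \ref{prop:profiles} and the chain rule give
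\begin{align*}
\nabla c^+&=G\,\partial_s\theta_1\,\xi_0+O\bigl(M^C(G\eta+1)\bigr),\\
\nabla V^+&=-G\,\partial_s\theta_1\,(B\,\PP_{\xi_0}g)\otimes\xi_0+O\bigl(M^C(G\eta+1)\bigr).
\end{align*}
At $(t,x,s)=(0,0,0)$ we have $\partial_s\theta_1=1$ and $\xi_0=\nu$. Since $G\ge\eps^{-1/2}$, the result follows.
\end{proof}

\section{Amplification by the previous layer}\label{sec:amplification}

We now show that the conclusion of Proposition \ref{prop:center} implies the hypothesis \eqref{eq:H} for the next layer, together with the required growth.

\begin{choice}\label{choice:direction}
Given the state $c_n$, let $B_n^0$ and $g_n^0$ be its values of $B$ and $g$ at $(0,0)$. We choose $\nu_{n+1}$ of unit length and at angle $\varphi_{n+1}$ from $g_n^0$. Length and angle are measured with the inner product defined by $B_n^0$.
\end{choice}

Such a vector exists because $d\ge2$ and $g_n^0\neq0$ for admissible states.

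\begin{defn}\label{def:aligned}
For $n\ge1$, write $B_\flat=B_{n-1}^0$ and $g_\flat=g^0_{n-1}$, and let $\PP^\flat$ be the projection defined by $B_\flat$. The state $c_n$ is \emph{aligned} if, on its central trajectory and for $-\eps_n^{1/4}\le t\le0$,
\[
\Bigl|\frac{\nabla c_n}{G_n}-\nu_n\Bigr|+\Bigl|\frac{\nabla V}{G_n}+(B_\flat\PP^\flat_{\nu_n}g_\flat)\otimes\nu_n\Bigr|+|B-B_\flat|+|g-g_\flat|\le\varphi_n^{10}.
\]
\end{defn}

\begin{prop}\label{prop:amplification}
Let $c_{n-1}$ and $c_n$ be admissible, let $c_n$ be aligned, and let $L_n$ be large. Put
\[
\gamma=(g_\flat\cdot B_\flat g_\flat)^{1/2},\qquad \tau_{n+1}=\frac{4}{\gamma\,G_n\varphi_n^2}.
\]
Define $\Gamma$ by \eqref{eq:Gamma} for the state $c_n$ and the vector $\nu_{n+1}$. Then $\eps_n^2\le\tau_{n+1}\le\eps_n^{1/4}$, and
\[
|F(t,r)|+\Gamma(t)\le C/\varphi_n\quad\text{for }t,r\in[-\tau_{n+1},0],\qquad \Gamma(t)\le e^{-1/\varphi_n}\quad\text{for }t\in[-\tau_{n+1},-\tau_{n+1}/2].
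\]
\end{prop}

\begin{proof}
Write $G,\varphi,\nu,\nu',\tau$ for $G_n,\varphi_n,\nu_n,\nu_{n+1},\tau_{n+1}$. The number $\gamma$ lies between two positive constants, and $\eps_n^{-1/2}\le G\le\eps_n^{-1}$. This gives the bounds on $\tau$.

After a linear change of coordinates with bounded distortion, we may assume $B_\flat=I$. This change leaves $\sigma$ unchanged. Write $g_\flat=\gamma(\cos\varphi\,\nu+\sin\varphi\,e)$, where $e$ is a unit vector orthogonal to $\nu$. By alignment at $t=0$, and because $\varphi_{n+1}=\varphi^2$,
\begin{equation}\label{eq:nuprime}
\nu'=g_\flat/\gamma+O(\varphi^2).
\end{equation}

\emph{The frozen problem.} Replace $\nabla c_n,\nabla V,B,g,Q$ by $G\nu,\,-S\,e\otimes\nu,\,I,\,g_\flat,\,0$, where $S=\gamma G\sin\varphi$. The propagator becomes
\[
F_\flat(t,r)=I-(t-r)\,S\,e\otimes\nu,\qquad |F_\flat|\le5/\varphi .
\]
The wave vector becomes $\xi_\flat(t)=\nu'+tSa\,\nu$, where $a=e\cdot\nu'$. Let $z(t)=\nu\cdot\xi_\flat(t)$, and let $\lambda$ be the length of the component of $\nu'$ orthogonal to $\nu$. Then $|\xi_\flat|^2=\lambda^2+z^2$ and $\dot z=Sa$. By \eqref{eq:nuprime},
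\[
a\le\lambda,\qquad a=\varphi+O(\varphi^2),\qquad \lambda=\varphi+O(\varphi^2),\qquad z(0)=1+O(\varphi^2).
\]
The frozen growth rate is an exact derivative:
\[
\sigma_\flat=G\,\nu\cdot\PP_{\xi_\flat}g_\flat=\gamma G\,\frac{\lambda^2\cos\varphi-za\sin\varphi}{\lambda^2+z^2}
=\frac{d}{dt}\Bigl(\frac{\lambda}{a}\cot\varphi\,\arctan\frac z\lambda-\log|\xi_\flat|\Bigr).
\]
Since $z$ is increasing, $\lambda/a\ge1$ and $|\xi_\flat|\ge\lambda$, we obtain
\begin{equation}\label{eq:frozen}
\exp\Bigl(-\int_t^0\sigma_\flat\Bigr)\le\frac{|\nu'|}{\lambda}\exp\Bigl(-\cot\varphi\Bigl[\arctan\frac{z(0)}\lambda-\arctan\frac{z(t)}\lambda\Bigr]\Bigr)\le\frac C\varphi .
\end{equation}
Moreover, $Sa\tau=4+O(\varphi)$, so $z(t)<0$ for $t\le-\tau/2$. For these times the bracket in \eqref{eq:frozen} is at least $\pi/2-O(\varphi)$. The left-hand side is then at most $C\varphi^{-1}e^{-3/(2\varphi)}$.

\emph{Comparison.} By alignment,
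\[
\int_{-\tau}^0|\nabla V+S\,e\otimes\nu|\,dt\le C\varphi^{10}G\tau\le C\varphi^8 .
\]
Duhamel's formula gives first $|F|\le6/\varphi$ and then $|F-F_\flat|\le C\varphi^6$. Hence $|\xi-\xi_\flat|\le C\varphi^6$. As $|\xi_\flat|\ge\varphi/2$, the directions of $\xi$ and $\xi_\flat$ differ by at most $C\varphi^5$. By \eqref{eq:sigma} and alignment, $|\sigma-\sigma_\flat|\le CG\varphi^5+C$. Therefore
\[
\int_{-\tau}^0|\sigma-\sigma_\flat|\,dt\le C\varphi^3+C\tau\le1 ,
\]
and the bounds for $\Gamma$ follow from those for the frozen problem.
\end{proof}

\section{Proof of the main Theorem}

\subsection{The iteration}

\begin{prop}\label{prop:step}
For each $K\ge2$ there is a threshold $\Upsilon(K)$, depending only on $K$ and the data, with the following property. Let $K_{n+1}=K$ and $L_n\ge\Upsilon(K)$. Suppose either that $n=0$ and $c_0=\bar c$, or that $n\ge1$, the states $c_{n-1}$ and $c_n$ are admissible with parameters $(e^{L_n},K)$, and $c_n$ is aligned. Then there is an aligned state $c_{n+1}=c_n+w_{n+1}$ on $[-T,0]$ such that:
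\begin{enumerate}
\item $\|w_{n+1}\|_0+\|\nabla p[c_{n+1}]-\nabla p[c_n]\|_0+\|R[c_{n+1}]-R[c_n]\|_{K}\le\eta_{n+1}^{1/2}$.
\item $\|w_{n+1}\|_j\le\|\varrho_K\|_{W^{j,1}}\,\eps_{n+1}^{-2j}$ for every $j$.
\item $w_{n+1}$ is supported in $[-T,0]\times O$. If $n\ge1$, it is supported where $|t|+|x|\le\eps_n^{1/8}$.
\item There is a point $x_{n+1}$ with $|x_{n+1}|\le C\eps_{n+1}$, where $C$ depends only on the data, and
\[
c_{n+1}(0,x_{n+1})-c_{n+1}(0,0)\ge\tfrac34\eta_{n+1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use section \ref{sec:layer} with $L=L_n$, $c=c_n$ and $\nu=\nu_{n+1}$. Thus $M=\eps_n^{-1}$, $\eps=\eps_{n+1}$ and $\eta=\eta_{n+1}$.

\emph{The layer.} If $n=0$, take $\tau=T+\iota$. Then $F$ and $\Gamma$ are bounded in terms of the data, and $X$ stays in a compact subset of $O$, so \eqref{eq:H} holds. If $n\ge1$, take $\tau=\tau_{n+1}$. Then $|X|\le C\tau$, and \eqref{eq:H} follows from Proposition \ref{prop:amplification}. In both cases Proposition \ref{prop:layer} provides a layer $w$ on $[-\tau,0]$.

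\emph{Cut-off in time.} If $n=0$, let $\hat w=w$. If $n\ge1$, let $\hat w=\varsigma(t/\tau)w$, extended by zero to earlier times. Here $\varsigma$ is a fixed smooth function equal to $0$ on $(-\infty,-3/4]$ and to $1$ on $[-1/2,\infty)$. Since $\tau\ge M^{-2}$, the bound \eqref{eq:wsize} also holds for $\hat w$.

For $n\ge1$ and $t\le-\tau/2$ we have $\Gamma\le e^{-1/\varphi_n}=\eps^{L_n^2}$, so $|\hat w|_{K'}\le\eps^D$. At these times, \eqref{eq:negligible} compares $c_n+\hat w$ with $c_n$. At later times $\hat w=w$. Hence \eqref{eq:wres} holds for $\hat w$ on all of $[-T,0]$.

\emph{Mollification.} Define
\[
w_{n+1}(t,x)=\int\hat w\bigl(t-\eps^2r,\,x-\eps^2y\bigr)\,\varrho_K(r,y)\,dr\,dy .
\]
Only earlier times enter, and $\eps^2\le\iota$, so this is defined on $[-T,0]$. Point 2 follows from $|\hat w|\le1$, and point 3 from the support of $w$. By the vanishing moments of $\varrho_K$ and \eqref{eq:wsize},
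\begin{equation}\label{eq:moll}
\|w_{n+1}-\hat w\|_{K'}\le C\eps^{2(D+K'+1)}\|\hat w\|_{D+2K'+1}\le M^C\eps^{D+1}\le\eps^D .
\end{equation}
By \eqref{eq:negligible}, the left-hand side of point 1 is thus at most $M^C\eta\le\eta^{1/2}$.

\emph{Alignment.} For $t\ge-\eps^{1/4}$ we have $\hat w=w$. By \eqref{eq:moll}, Proposition \ref{prop:center} applies to $c^+=c_{n+1}$. Its error $M^C(\eta+\eps^{1/4})$ is smaller than $\varphi_{n+1}^{10}=L_n^{-80}$, so $c_{n+1}$ is aligned.

\emph{Oscillation.} Let $x_{n+1}=\frac\pi2\eps\,\nu/|\nu|^2$. By point 1 of Proposition \ref{prop:profiles}, $w(0,x_{n+1})-w(0,0)=\eta$. The variation of $c_n$ between these two points, and the error \eqref{eq:moll}, are at most $M^C\eps$. Since $\eta\ge\eps^{1/2}$, point 4 follows.
\end{proof}

\begin{choice}\label{choice:K}
We may assume that $\Upsilon$ is increasing and that $\Upsilon(K)\ge K^2$. We take $L_0\ge\Upsilon(\max\{k,2\})$, and we let $K_{n+1}$ be the largest integer $K$ with $\Upsilon(K)\le L_n$.
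\end{choice}

The sequence $K_n$ is non-decreasing, tends to infinity, and satisfies $K_1\ge k$. Also $K_{n+1}\le L_n^{1/2}$, so $\eta_{n+1}\le\exp(-L_n^{3/2})$. If $L_0$ is large, then
\begin{equation}\label{eq:tail}
\sum_{l>n}\eta_l^{1/2}\le\eps_n\qquad\text{for every }n\ge0 .
\end{equation}
We also take $L_0$ so large that $\eps_0\le\delta_0$.

Suppose that $c_0,\dots,c_n$ have been constructed. Point 1 of Proposition \ref{prop:step} and \eqref{eq:tail} give the first condition of Definition \ref{def:admissible} for each of them. Point 2, together with $n\le e^{L_n}$ and $K_l\le K_{n+1}$ for $l\le n$, gives the second condition with parameters $(e^{L_n},K_{n+1})$. So Proposition \ref{prop:step} applies again, and the construction continues for all $n$.

\subsection{Finite-time singularity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
~
\begin{enumerate}
\item \emph{The solution.} Let $c=\bar c+\sum_{n\ge1}w_n$. By point 3 of Proposition \ref{prop:step}, the sum is locally finite away from $(0,0)$. On each interval $[-T,t]$ with $t<0$, the function $c$ coincides with $c_n$ for large $n$. Thus $c$, $p=p[c]$ and $u=mV[c]$ are smooth for $t<0$.

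By point 1 and \eqref{eq:tail}, the sequences $c_n$ and $\nabla p[c_n]$ converge uniformly on $[-T,0]\times\overline\Omega$. So $c$ and $u$ are continuous up to $t=0$, and $|c-\bar c|+|u-\bar u|\le C\eps_0$.

\item \emph{The source.} Each $R[c_n]$ is smooth up to $t=0$. Since $K_n\to\infty$, point 1 shows that $R[c_n]$ converges in $C^j([-T,0]\times\overline\Omega)$ for every $j$. Let $f=m\lim_nR[c_n]$. Then $(c,u,p)$ solves \eqref{eq:model} with source $f$ for $t<0$.

As $\bar f=mR[\bar c]$ and $K_1\ge k$, we have $\|f-\bar f\|_k\le C\eps_0$. We take $L_0$ large enough to make this bound and the previous one smaller than $\delta$. Outside $([-T,0]\times O)\cup\supp\nabla\bar c$ we have $c_n=\bar c$ and $\nabla c_n=0$, so $f=\bar f$ there.

\item \emph{Loss of regularity.} By point 4 and \eqref{eq:tail}, for large $n$,
\[
c(0,x_n)-c(0,0)\ge\tfrac34\eta_n-2\eps_n\ge\tfrac12\eps_n^{1/K_n},\qquad |x_n|\le C\eps_n .
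\]
Since $K_n\to\infty$, the function $c(0,\cdot)$ satisfies no H\"older condition at the origin. H\"older norms are lower semicontinuous under uniform convergence. Hence $\|c(t,\cdot)\|_{C^\alpha}\to\infty$ as $t\to0^-$, for every $\alpha\in(0,1)$.

\item \emph{The velocity gradient.} Differentiating the concentration equation gives
\[
(\partial_t+V\cdot\nabla)\nabla c=-(\nabla V)^T\nabla c-Q\nabla c-c\,\nabla Q+\nabla(f/m).
\]
The field $V=u/m$ is bounded and tangent to $\partial\Omega$. If $\|\nabla u\|_{L^\infty}$ were integrable in time, Gr\"onwall's inequality along the flow would keep $\nabla c$ bounded. This contradicts the previous step.\qedhere
\end{enumerate}
\end{proof}

\subsection{Peaceman's model}

\begin{proof}[Proof of Corollary \ref{cor:peaceman}]
Extend $\mu>0$ and $\rho$ smoothly to $\R$. Choose $c_*\in(0,1)$ with $\mu'(c_*)\ne0$, and any point $x_*\in\Omega$. For $\psi\in C_c^\infty(\Omega)$, let
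\[
\bar c=c_*,\qquad \bar p=\rho(c_*)\,\mathbf g\cdot x+\psi,\qquad \bar u=-\kappa\nabla\psi/\mu(c_*).
\]
Since $\mu'(c_*)\ne0$, we can choose $\nabla\psi(x_*)\neq0$ so that the effective gravity $\mu'(c_*)\kappa^{-1}\bar u-\rho'(c_*)\mathbf g$ is not zero at $x_*$.

Let $O$ be an open neighbourhood of $\supp\psi$ with closure in $\Omega$. It contains the particle path through $x_*$. Take $0\le\qi\in C_c^\infty(\Omega)$ with $\qi\ge1+|\dv\bar u|$ on $\overline O$, and let $\qo=\qi-\dv\bar u\ge0$. Then $(\bar c,\bar u,\bar p)$ is a steady solution with $\bar f=c_*\qi$.

Apply Theorem \ref{thm:main} with $\delta<\min\{c_*,1-c_*\}$. As $\nabla\bar c=0$, the difference $f-\bar f$ vanishes outside $O$. Define $\hat c=c_*+(f-\bar f)/\qi$ where $\qi>0$, and $\hat c=c_*$ elsewhere. This function is smooth, takes values in $(0,1)$, and satisfies $f=\qi\hat c$. The concentration $c$ also takes values in $(0,1)$.
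\end{proof}

\end{document}
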